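\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{{\sc Remark}}
\numberwithin{equation}{section}

\def\BA{{\mathbf A}}
\def\BC{{\mathbf C}}
\def\BK{{\mathbf K}}
\def\BL{{\mathbf L}}
\def\BZ{{\mathbf Z}}
\def\CA{{\mathcal A}}
\def\CB{{\mathcal B}}
\def\DD{{\mathcal D}}
\def\CL{{\mathcal L}}
\def\CS{{\mathcal S}}
\def\CT{{\mathcal T}}
\def\deru{\partial}
\def\act{\triangleright}
\def\ts{\tilde\sigma}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sy}{s}

\begin{document}
\title[The quantum Gelfand--Graev action]
{The Gelfand--Graev action for differential operators on a quantized base affine space}
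\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct an action of the Weyl group on the ring of global differential operators on the quantized base affine space, for every value of the quantum parameter.
When the parameter is not a root of unity, we deduce that this ring is a finitely generated simple noetherian domain.
At odd roots of unity, under the usual restrictions on the order, it is a finite module over a finitely generated central subalgebra.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Fix a simply connected simple algebraic group $G$ over $\BC$, with opposite Borel subgroups $B^\pm$, their unipotent radicals $N^\pm$, Weyl group $W$ and weight lattice $\Lambda$.
The base affine space $X=N^-\backslash G$ is a torus bundle over the flag manifold $\CB$, so its ring $D(X)$ of global differential operators is $\Lambda$-graded.
Gelfand and Graev discovered that partial Fourier transforms generate an action of $W$ on $D(X)$ which does not come from an action on $X$.
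The structure theory of $D(X)$ rests on this action.
Bezrukavnikov, Braverman and Positselskii \cite{BBP} used it to show that $D(X)$ is noetherian and that its modules are obtained by Kazhdan--Laumon gluing.
Levasseur and Stafford \cite{LS} showed that $D(X)$ is simple and finitely generated, and Ginzburg and Riche \cite{GR} that its associated graded ring is finitely generated (see also \cite{GK}).
In this paper we build such a theory for quantum groups.

Let $A=\bigoplus_{\nu\in\Lambda^+}A(\nu)$ be the homogeneous coordinate algebra of the quantized flag manifold $\CB_q$.
In the framework of Lunts and Rosenberg \cite{LR}, Tanisaki \cite{TBB}, \cite{T} studies $D$-modules on $\CB_q$ by means of the algebra generated by the left multiplications by $A$, the operators $\deru_u$ given by the quantized enveloping algebra $U$, and the grading operators $\sigma_\mu$.
We write $D$ for the version in which $u$ runs through the even part $U^e$ of $U$.
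It is called $D_q^{21}$ in \cite{T}, where its localization $\CS^{-1}D$ on the big cell is determined.
The algebra $D$ lives in dominant degrees only, so $W$ cannot permute its degrees.
The counterpart of $D(X)$ is the ring of its global sections in all degrees,
\begin{equation}\label{eq:glob}
\DD=\{P\in\CS^{-1}D\mid A(\mu)P\subset D\ \text{for some}\ \mu\in\Lambda^+\}
=\bigoplus_{\nu\in\Lambda}\DD(\nu).
\end{equation}
We will see that $\DD$ is a localization of its subring $\DD^f$ of elements integrable for the adjoint action.
In this form the definition extends to an arbitrary value $\zeta\in\BC^\times$ of $q$.

Our first result is that for every $\zeta$, roots of unity included, $W$ acts on $\DD$ by algebra automorphisms $F_w$ which commute with the adjoint action and satisfy
\begin{equation}\label{eq:main}
F_w(\DD(\nu))=\DD(w\nu),\qquad
F_w(\deru_u)=\deru_u,\qquad
F_w(\ts_\mu)=\ts_{w\mu}.
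\end{equation}
Here $\ts_\mu=q^{(\rho,\mu)}\sigma_\mu$ (Theorems \ref{thm:action} and \ref{thm:spec}).

Suppose next that $q$ is not a root of unity.
We show that $\DD$ is a simple noetherian domain and that
\begin{equation}
\DD=\langle F_w(A),\ \deru_u,\ \sigma_\mu\mid w\in W,\ u\in U^e,\ \mu\in\Lambda\rangle .
\end{equation}
Moreover, a graded $\DD$-module vanishes as soon as the $|W|$ $D$-modules on $\CB_q$ attached to it vanish (Theorem \ref{thm:str}).
These are the quantum versions of the results of \cite{BBP} and \cite{LS} quoted above.

Finally, let $\zeta$ be a root of unity of odd order, prime to the order of the center of $G$, and prime to $3$ in type $G_2$.
We show that $\DD^f$ and $\DD$ are then finite modules over finitely generated central subalgebras (Theorem \ref{thm:fin}).
We do not prove finiteness at the remaining roots of unity.

No Fourier transform is used.
The automorphism attached to a simple reflection is conjugation by a non-integral power of one operator $r_i$, see \eqref{eq:F}.
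Such conjugations were used by Iohara and Malikov \cite{IM}, and by Kuroki \cite{Ku}, who obtained birational Weyl group actions from them.
Ours interpolate the restriction of intertwiners to Verma submodules.
For generic $q$ the same restriction defines the dynamical Weyl group of Etingof and Varchenko \cite{EV} (see also \cite{KS}, and \cite{GR} for the classical link with the Gelfand--Graev action).
The operators of \cite{EV} are rational functions of the highest weight.
What we add is an action on the unlocalized ring for every $\zeta$, and the structure theorems.
The use of the elements $p_\mu$ in Section 5 is modelled on \cite{BBP} and \cite{LS}, and the reduction to dominant degrees in Section 6 on \cite{GR}.

\subsection{}
Section 2 collects standard facts on quantum groups.
In Section 3 we present the local ring of differential operators as a Heisenberg double, and define $\DD$.
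The Weyl group action is constructed in Section 4, and its consequences are drawn in Section 5.
Section 6 treats the specializations of the parameter.

\subsection{}
Comultiplications are written $\Delta(u)=\sum u_{(0)}\otimes u_{(1)}$, and $S$ is the antipode.
Noetherian means left and right noetherian.

\section{Quantum groups}
\subsection{}
Our conventions are those of \cite[Section 2]{T}.
Let $Q$ be the root lattice, $\Delta^+$ the set of positive roots, $\rho$ their half sum, and $\alpha_i$ ($i\in I$) the simple roots.
Short roots have square length $2$.
We put $d=|\Lambda/Q|$, $\nu_i=\langle\nu,\alpha_i^\vee\rangle$, $w\circ\lambda=w(\lambda+\rho)-\rho$ and $\mu^*=-w_0\mu$, where $w_0$ is the longest element of $W$.

Until the end of Section 5, $\BK$ is a field of characteristic zero and $q^{1/d}\in\BK^\times$ is not a root of unity.
The facts recalled in this section are often stated for transcendental $q$, but hold in this generality (cf.\ \cite[8.30]{Ja}).
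Set $q_\beta=q^{(\beta,\beta)/2}$ and $q_i=q_{\alpha_i}$.
The algebra $U$ has generators $e_i$, $f_i$, $k_\mu$ ($\mu\in\Lambda$).
With $k_i=k_{\alpha_i}$ we have
\[
\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i .
\]
We use the usual subalgebras $U^\pm$, $U^0$, $U^{\geqq0}$, $U^{\leqq0}$, the characters $\chi_\lambda(k_\mu)=q^{(\lambda,\mu)}$, and the Drinfeld pairing $\tau:U^{\geqq0}\times U^{\leqq0}\to\BK$.
Put $E_i=(q_i-q_i^{-1})e_i$.
A module is called integrable if it is a sum of finite-dimensional submodules spanned by vectors with weights in $\Lambda$.

The subalgebra $U^e$ is generated by $e_i$, $f_ik_i$, $k_{2\mu}$.
It satisfies $\Delta(U^e)\subset U\otimes U^e$ and is stable under the adjoint action.
Its integrable part $U^f$ is a subalgebra containing $\CT=\{k_{-2\lambda}\mid\lambda\in\Lambda^+\}$, and $U^e=U^f[\CT^{-1}]$ (see \cite{Jo}).

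Call a subset of $\Lambda$ \emph{dense} if it contains a translate of some $w\Lambda^+$.
If $\chi_\lambda(h)=0$ for all $\lambda$ in a dense set, then $h\in U^0$ is zero.

\subsection{}
Let $M=U/\sum_if_iU$, with its right $U$-action denoted by $*$.
We identify $M$ with $U^{\geqq0}$.
The commutation rule for $e_i^m$ and $f_i$ gives
\begin{equation}\label{eq:sl2}
E_i^m*S(f_i^{(m)})\in\pm q^{\BZ}\prod_{j=0}^{m-1}(k_i^2-q_i^{2j}).
\end{equation}
The quotient $M_\lambda$ of $M$ on which $U^0$ acts from the left by $\chi_\lambda$ is the right Verma module of highest weight $\lambda$.

\begin{lemma}\label{lem:sing}
A non-zero subspace of $M$ stable under $S(U^-)$ contains a non-zero element of $U^0$.
\end{lemma}
\begin{proof}
The elements $S(f_i)=-f_ik_i$ lower the height, so the subspace contains some $b\ne0$ with $b*f_i=0$ for all $i$.
The module $M_\lambda$ is simple for $\lambda$ in the dense set $-\rho-\Lambda^+$.
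Hence $b\in U^0$.
\end{proof}

\subsection{}
Let $\CA(\lambda)\subset U^*$ be the graded dual of $M_\lambda$, and set $\CA=\bigoplus_{\lambda\in\Lambda}\CA(\lambda)$.
This is a graded $U$-module algebra for the action $(\deru_u\xi)(u')=\xi(u'u)$.
Restriction to $U^{\geqq0}$ identifies it with the Hopf algebra $O_q(B^+)$.
Let $\varepsilon(\xi)=\xi(1)$, and let $c_\lambda\in\CA(\lambda)$ be the element of weight $\lambda$ with $\varepsilon(c_\lambda)=1$.
The $c_\lambda$ are invertible, and commute with homogeneous weight vectors up to powers of $q^{1/d}$.
We have $\CA(0)\cong(U^-)^{\rm op}$.

The integrable part of $\CA$ is $A$.
For $\mu,\mu'\in\Lambda^+$ the module $A(\mu)$ is simple with highest weight vector $c_\mu$, and $A(\mu)A(\mu')=A(\mu+\mu')$.
With $\CS=\{c_\mu\mid\mu\in\Lambda^+\}$ we have $\CA=\CS^{-1}A$ (see \cite[Proposition 4.5]{TBB}).
The algebra $A$ is noetherian: it is generated by weight bases of the fundamental modules, and the $R$-matrix relations among them have the triangular form required in \cite[I.8.17]{BG}.

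For $b\in U^{\geqq0}$ define $\varrho_b\in\End_\BK(\CA)$ by $(\varrho_b\xi)(b')=\xi(bb')$ for $b'\in U^{\geqq0}$.
We also write $\xi\cdot b$ for $\varrho_b\xi$.
Put
\[
\sigma_\mu=\varrho_{k_\mu},\qquad \ts_\mu=q^{(\rho,\mu)}\sigma_\mu,\qquad r_i=\varrho_{E_i},
\]
and identify $U^0$ with $\BK[\sigma]=\bigoplus_\mu\BK\sigma_\mu$.
The operator $r_i$ has degree $-\alpha_i$.
If $n=\lambda_i+1\geqq0$, then
\begin{equation}\label{eq:int}
r_i^n:\CA(\lambda)\to\CA(s_i\circ\lambda)
\end{equation}
is a surjective homomorphism of $U$-modules, being the transpose of an embedding of Verma modules.
For $\lambda\in\Lambda^+$ and $w\in W$, composing such maps along a reduced expression gives a surjection $J_w(\lambda):\CA(\lambda)\to\CA(w\circ\lambda)$.
It does not depend on the reduced expression, by the quantum Verma identities \cite[39.3]{Lu}.

\section{The algebra of differential operators}
\subsection{}
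We identify $\varphi\in\CA$ with the left multiplication by $\varphi$.
Since
\begin{equation}\label{eq:heis}
\varrho_b\,\varphi=\sum(\varphi\cdot b_{(0)})\,\varrho_{b_{(1)}},
\end{equation}
the subspace $\CL=\CA\,\varrho(U^{\geqq0})$ of $\End_\BK(\CA)$ is a $\Lambda$-graded subalgebra.
It is the Heisenberg double of $O_q(B^+)$ (compare \cite[Section 3]{T} and \cite{SS}).
The adjoint action on $\End_\BK(\CA)$ is
\[
u\act P=\sum\deru_{u_{(0)}}P\,\deru_{Su_{(1)}}.
\]
The \emph{weight} of an operator always refers to this action, and its \emph{degree} to the grading of $\CA$.
We have $u\act\varphi=\deru_u(\varphi)$.
The $\varrho_b$ are invariant under $U^{\geqq0}$, and the $\sigma_\mu$ under $U$.

The \emph{symbol} of an operator $P$ is the functional $\sy(P)=\varepsilon\circ P$.
We regard $M$ as a subspace of $\CA^*$.
Then
\begin{equation}\label{eq:sym}
\sy\Bigl(b\act\sum_a\varphi_a\varrho_{b_a}\Bigr)=\sum_a\varphi_a(b)\,b_a
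\qquad(b\in U^{\geqq0}).
\end{equation}
If $P\in\CL$ has degree $\nu$ and weight $\gamma$, then $\sy(P)\in U^0U^+_{\gamma-\nu}$.
If $\sy(P)\in M$, then $\sy(P\deru_u)=\sy(P)*u$.
Since $\varepsilon\circ\deru_{f_i}=0$, we also get
\begin{equation}\label{eq:symf}
\sy(y\act P)=\sy(P)*Sy\qquad(y\in U^-).
\end{equation}

\begin{lemma}\label{lem:pbw}
Multiplication gives bijections $\CA\otimes U^{\geqq0}\to\CL$ and $U^{\geqq0}\otimes\CA\to\CL$.
The algebra $\CL$ is a noetherian domain.
An element of $\CL$ which kills $\CA(\lambda)$ for a dense set of $\lambda$ is zero.
\end{lemma}
\begin{proof}
The first bijection and the last assertion follow from \eqref{eq:sym}.
Filter $\CL$ by the PBW monomials of $U^+$, ordered first by height and then lexicographically, as in \cite[Proposition 3.4]{T}.
By \eqref{eq:heis} and the Levendorskii--Soibelman relations, the associated graded ring is an iterated skew polynomial and skew Laurent extension of the noetherian domain $\CA(0)$.
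This gives the other assertions.
\end{proof}

\begin{proposition}\label{prop:hopf}
\begin{itemize}
\item[(i)] The algebra $\CL$ is stable under the adjoint action of $U$, and contains $\deru(U^f)$.
\item[(ii)] If $V\subset\CL$ is stable under $U^{\geqq0}$, then $\CA V=\CA\,\varrho(\sy(V))$.
\item[(iii)] We have $\CL=\CA\,\deru(U^f)\,\BK[\sigma]$.
\end{itemize}
\end{proposition}
\begin{proof}
An operator $P$ is determined by the function $b\mapsto\sy(b\act P)$ on $U^{\geqq0}$, because $\deru_bP=\sum(b_{(0)}\act P)\deru_{b_{(1)}}$.
Let $V$ be a finite-dimensional integrable $U^{\geqq0}$-module of operators with $\sy(V)\subset M$.
Choose a basis $P_a$ and write $b\act P_a=\sum_c\varphi_{ca}(b)P_c$ with $\varphi_{ca}\in\CA$.
Comparison with \eqref{eq:sym} gives
\begin{equation}\label{eq:mat}
P_a=\sum_c\varphi_{ca}\,\varrho_{\sy(P_c)},\qquad\text{hence}\qquad
\varrho_{\sy(P_c)}=\sum_a(S^{-1}\varphi_{ac})P_a .
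\end{equation}
This proves (ii), since $\CL$ is integrable over $U^{\geqq0}$.
It also shows that every such $V$ lies in $\CL$.

Let $P\in\CL$ and $y\in U^-$.
We have $U^{\geqq0}y\subset YU^{\geqq0}$ for a finite-dimensional $Y\subset U^-$.
So $y\act P$ is integrable over $U^{\geqq0}$, and its translates have symbols in $M$ by \eqref{eq:symf}.
Hence $y\act P\in\CL$.
Similarly $\deru_u\in\CL$ for $u\in U^f$, since $\sy(\deru_u)$ is the class of $u$.
This proves (i).

For $x\in U^+$ we have $xk_{-2\lambda}\in U^f$ for some $\lambda\in\Lambda^+$.
Thus the symbols of $\deru(U^f)\BK[\sigma]$ exhaust $M$, and (iii) follows from (ii).
\end{proof}

\subsection{}
Identify $\CT$ with $\deru(\CT)$.
Its elements are normal in $\CL$ and act invertibly on $\CA$.
The algebra of the introduction is
\[
D=A\,\deru(U^e)\,\BK[\sigma]=\BK[\sigma]\,\deru(U^e)\,A .
\]
It is stable under the adjoint action.
By Proposition \ref{prop:hopf} (iii), $\CL[\CT^{-1}]$ is the left and right localization $\CS^{-1}D$.

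Let $\DD^f$ be the $U$-integrable part of $\CL$, and put
\[
\DD=\DD^f[\CT^{-1}].
\]
These are $\Lambda$-graded domains, and $D\subset\DD$.
Both act on the integrable part $A$ of $\CA$.
We will check in Theorem \ref{thm:str} that this definition agrees with \eqref{eq:glob}.

\begin{lemma}\label{lem:tors}
The algebra $D$ is noetherian.
For each $P\in\DD$ there is $\mu\in\Lambda^+$ with $A(\mu)P\subset D$ and $PA(\mu)\subset D$.
\end{lemma}
\begin{proof}
The algebra $D$ is a quotient of a skew Laurent extension of the smash product $A\#U^e$.
For the De Concini--Kac filtration of $U^e$ (see \cite{DP}), the associated graded ring of $A\#U^e$ is an iterated skew polynomial and skew Laurent extension of $A$.
Hence $D$ is noetherian.

For the second claim we may assume that $P$ lies in a finite-dimensional $U$-submodule $V$ of $\DD^f$.
Choose $\mu$ with $c_\mu V\subset D$ and $Vc_\mu\subset D$.
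In any module algebra
\begin{equation}\label{eq:leib}
\begin{aligned}
(u\act P')P''&=\textstyle\sum u_{(0)}\act\bigl(P'(Su_{(1)}\act P'')\bigr),\\
P'(u\act P'')&=\textstyle\sum u_{(1)}\act\bigl((S^{-1}u_{(0)}\act P')P''\bigr).
\end{aligned}
\end{equation}
So the $\varphi\in A(\mu)$ with $\varphi V+V\varphi\subset D$ form a submodule.
It contains $c_\mu$, and hence equals $A(\mu)$.
\end{proof}

\section{Action of the Weyl group}
\subsection{}
\begin{theorem}\label{thm:action}
There is an action $w\mapsto F_w$ of $W$ on $\DD$ by algebra automorphisms which preserves $\DD^f$, commutes with the adjoint action and satisfies \eqref{eq:main}.
On $A$ the simple reflections act by the formula \eqref{eq:expl} below.
\end{theorem}

Let $\BL$ be the skew field of fractions of $\CL$.
Fix $i\in I$, and let $\CL_i\subset\BL$ be the graded subring generated by $\CL$ and $r_i^{-1}$.

\begin{lemma}\label{lem:eig}
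The operator $\Ad r_i:P\mapsto r_iPr_i^{-1}$ is diagonalizable on $\CL_i$, with eigenvalues in $q_i^\BZ$.
We have $\CL_i=\bigcup_mr_i^{-m}\CL=\bigcup_m\CL r_i^{-m}$.
\end{lemma}
\begin{proof}
The first claim can be checked on generators.
We have $\Ad r_i(\sigma_\mu)=q_i^{\mu_i}\sigma_\mu$.
For $j\ne i$ and $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$, the Serre relation says that $r_j$ is killed by $\prod_{m=0}^{-a_{ij}}(\Ad r_i-q_i^{a_{ij}+2m})$.
For $\varphi\in\CA(\nu)$, \eqref{eq:heis} gives $(\Ad r_i-q_i^{\nu_i})\varphi=(\varphi\cdot E_i)r_i^{-1}$.
So $\varphi$ is killed by $\prod_{m=0}^{m_0}(\Ad r_i-q_i^{\nu_i-2m})$ for large $m_0$.
In both products the roots are distinct.

It follows that each $P\in\CL$ satisfies a relation $\sum_{j=0}^m a_jr_i^jPr_i^{m-j}=0$ with scalars $a_j$ and $a_0a_m\ne0$.
Thus $r_i^mP\in\CL r_i$ and $Pr_i^m\in r_i\CL$, which gives the second claim.
\end{proof}

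Define a linear map $F_i:\CL_i\to\CL_i$ by
\begin{equation}\label{eq:F}
F_i(P)=r_i^{\nu_i}\,P\,\ts_{-a\alpha_i}
\qquad\text{if $P$ has degree $\nu$ and $r_iPr_i^{-1}=q_i^aP$}.
\end{equation}

\begin{proposition}\label{prop:F}
The map $F_i$ is an involutive algebra automorphism.
It sends degree $\nu$ to degree $s_i\nu$, $\ts_\mu$ to $\ts_{s_i\mu}$, and $r_i$ to $r_i^{-1}$.
For $P\in\CL(\nu)$, $F_i(P)$ is the unique element of $\CL_i$ such that
\begin{equation}\label{eq:char}
F_i(P)\,r_i^n=r_i^{n+\nu_i}P\quad\text{on $\CA(\lambda)$, whenever $n=\lambda_i+1$ is large}.
\end{equation}
\end{proposition}
Note that both sides of \eqref{eq:char} lie in $\CL$ for large $n$.
\begin{proof}
Let $P$, $P'$ have the data $(\nu,a)$, $(\nu',a')$ in \eqref{eq:F}.
The element $r_i^{\nu'_i}P'$ has degree $s_i\nu'$.
So moving $\ts_{-a\alpha_i}$ to its right produces the factor $q_i^{a\nu'_i}$.
This cancels the factor in $Pr_i^{\nu_i'}=q_i^{-a\nu_i'}r_i^{\nu_i'}P$.
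Hence $F_i(P)F_i(P')=F_i(PP')$.
The element $F_i(P)$ has the data $(s_i\nu,-a)$, so $F_i^2=1$.
The values on $\ts_\mu$ and $r_i$ are read off from \eqref{eq:F}.

Decompose $P\in\CL(\nu)$ into eigenvectors $P_a$.
Then
\[
F_i(P)r_i^n=\sum_a r_i^{n+\nu_i}P_a\,(q_i^n\ts_{-\alpha_i})^a .
\]
For large $n$ each $r_i^{n+\nu_i}P_a$ lies in $\CL$, and $\ts_{\alpha_i}$ acts on $\CA(\lambda)$ by $q_i^{\lambda_i+1}$.
This gives \eqref{eq:char}.
If $r_i^{-m}P'$, with $P'\in\CL$, is the difference of two solutions, then $P'$ kills $\CA(s_i\circ\lambda)$ for all large $\lambda_i$ by the surjectivity of \eqref{eq:int}.
Hence $P'=0$ by Lemma \ref{lem:pbw}.
\end{proof}

Since \eqref{eq:int} is $U$-linear, \eqref{eq:char} shows that $F_i$ fixes $\deru(U^f)$.
Its extension to $\BL$ therefore fixes $\deru(U^e)$.

For $\varphi\in\CA(\nu)$, the formula for $\Delta(e_i^m)$ and \eqref{eq:heis} give
\begin{gather*}
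r_i^m\varphi=\sum_{j\geqq0}g_j(q_i^m)\,(\varphi\cdot e_i^{(j)})\,r_i^{m-j},\\
g_j(y)=(yq_i^{-j})^{\nu_i-j}\prod_{b=0}^{j-1}(yq_i^{-b}-y^{-1}q_i^b).
\end{gather*}
Taking $m=n+\nu_i$ and using \eqref{eq:char}, we obtain the finite sum
\begin{equation}\label{eq:expl}
F_i(\varphi)=\sum_{j\geqq0}(\varphi\cdot e_i^{(j)})\,r_i^{\nu_i-j}\,g_j(q_i^{\nu_i}\ts_{-\alpha_i}).
\end{equation}

\subsection{}
For $P\in\CL$ of weight $\gamma$ we have
\begin{equation}\label{eq:inner}
\begin{aligned}
e_j\act P&=\deru_{e_j}P-q^{(\alpha_j,\gamma)}P\deru_{e_j},\\
f_j\act P&=q^{-(\alpha_j,\gamma)}\deru_{f_jk_j}P-P\deru_{f_jk_j}.
\end{aligned}
\end{equation}
The weight is detected by conjugation by $\CT$.
The same formulas make the sum $\BL^0$ of the weight spaces of $\BL$ a $U$-module algebra.
Indeed, they describe the adjoint action of $U=\bigoplus_{\mu\in\Lambda/2\Lambda}U^ek_\mu$ inside the crossed product $\bigoplus_{\mu\in\Lambda/2\Lambda}\BL^0k_\mu$.
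Applying $e_j$ and $f_j$ to $r_ir_i^{-1}=1$, we see that $\CL_i$ is a submodule.
As $F_i$ fixes $\deru(U^e)$, it commutes with this action.

\begin{proposition}\label{prop:pole}
Every integrable element of $\CL_i$ belongs to $\CL$.
\end{proposition}
\begin{proof}
Let $V\subset\CL_i$ be a finite-dimensional submodule, and set
\[
\mathcal I=\{P\in\CL\mid PV\subset\CL\}.
\]
This left ideal contains some $r_i^m$, and is stable under $U$ by \eqref{eq:leib}.
So it contains $f_i^{(m)}\act r_i^m$.
By \eqref{eq:symf} and \eqref{eq:sl2}, the symbol $g$ of this element is a non-zero element of $U^0$.
Proposition \ref{prop:hopf} (ii) now gives $g\in\mathcal I\cap\BK[\sigma]$.

Let $P\in V$ and $g'=r_i^mgr_i^{-m}\in\BK[\sigma]\setminus\{0\}$.
Then $r_i^mP\in\CL$, and $g'r_i^mP=r_i^mgP\in r_i^m\CL$.
By Lemma \ref{lem:pbw},
\[
\CL/r_i^m\CL\cong\bigl(\varrho(U^+)/r_i^m\varrho(U^+)\bigr)\otimes\BK[\sigma]\otimes\CA ,
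\]
which is a free left $\BK[\sigma]$-module.
Hence $r_i^mP\in r_i^m\CL$, that is, $P\in\CL$.
\end{proof}

\subsection{}
We can now prove Theorem \ref{thm:action}.
Since $F_i$ commutes with the adjoint action, it maps $\DD^f$ to integrable elements of $\CL_i$.
So it preserves $\DD^f$ by Proposition \ref{prop:pole}.
It fixes $\CT$, and hence preserves $\DD$.

It remains to check the braid relations.
Let $w=s_{i_m}\cdots s_{i_1}$ be reduced and $P\in\DD^f(\nu)$.
If all $\lambda_j$ are large, repeated use of \eqref{eq:char} gives
\[
F_{i_m}\cdots F_{i_1}(P)\,J_w(\lambda)=J_w(\lambda+\nu)\,P\quad\text{on }\CA(\lambda).
\]
By Lemma \ref{lem:pbw} and the surjectivity of $J_w(\lambda)$, this determines $F_{i_m}\cdots F_{i_1}(P)$ in terms of $w$ alone.
Theorem \ref{thm:action} follows.

Since $\DD$ generates the skew field $\BL$, the $F_i$ also define an action of $W$ on $\BL$.

\section{Generators and ideals}
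\subsection{}
A $\Lambda$-graded left $\DD$-module becomes a graded $D$-module through each of the embeddings $F_w:D\to\DD$.
Passing to the quotient by the $A$-torsion modules, as in \cite[Section 6]{T}, we obtain exact functors $L_w$ from graded $\DD$-modules to $D$-modules on $\CB_q$.

\begin{theorem}\label{thm:str}
\begin{itemize}
\item[(i)] The equality \eqref{eq:glob} holds.
\item[(ii)] The algebra $\DD$ is generated by the $F_w(A)$ $(w\in W)$, $\deru(U^e)$ and $\BK[\sigma]$.
In particular it is finitely generated.
\item[(iii)] The algebra $\DD$ is noetherian.
\item[(iv)] The algebra $\DD$ is simple, and $A$ is a simple $\DD$-module.
\item[(v)] The exact functor $\prod_{w\in W}L_w$ is faithful.
\end{itemize}
\end{theorem}

The functor in (v) preserves colimits, so it is comonadic by the Barr--Beck theorem.
In this sense graded $\DD$-modules are glued from $|W|$ copies of the category of $D$-modules on $\CB_q$.

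\subsection{}
For $\mu\in\Lambda^+$ set
\[
p_\mu=\prod_{\beta\in\Delta^+}\ \prod_{j=1}^{\langle\mu,\beta^\vee\rangle}(\ts_{2\beta}-q_\beta^{2j}).
\]
We write $\doteq$ for equality up to a left factor which is a unit of $\BK[\sigma]$.

\begin{proposition}\label{prop:p}
The space $A(\mu)F_{w_0}(A(\mu^*))$ contains an element $\doteq p_\mu$.
\end{proposition}
\begin{proof}
Suppose first that $P\in\DD^f$ has both degree and weight $\nu$, that $e_i\act P=0$, and that $a=\nu_i\geqq0$.
Then $g=\sy(P)$ lies in $U^0$, and $\deru_{E_i}P=q_i^aP\deru_{E_i}$.
Note that $\varepsilon\circ r_i^m=\varepsilon\circ\deru_{E_i}^m$.
So \eqref{eq:char} gives, on $\CA(\lambda)$,
\[
\varepsilon\circ F_i(P)r_i^n=\varepsilon\circ\deru_{E_i}^{n+a}P
=q_i^{a(n+a)}\chi_\lambda(g)\;\varepsilon\circ r_i^ar_i^n .
\]
Since $\chi_\lambda(g)=\chi_{s_i\circ\lambda}(F_i(g))$, this means $\sy(F_i(P))\doteq F_i(g)E_i^a$.
By \eqref{eq:symf} and \eqref{eq:sl2} we get
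\begin{equation}\label{eq:step}
\sy\bigl(F_i(f_i^{(a)}\act P)\bigr)\doteq F_i(g)\prod_{j=1}^a(\ts_{2\alpha_i}-q_i^{2j}).
\end{equation}

Now let $w_0=s_{i_L}\cdots s_{i_1}$ be reduced.
Define extremal vectors of $A(\mu^*)$ by $\psi_0=c_{\mu^*}$ and $\psi_m=f_{i_m}^{(a_m)}\act\psi_{m-1}$, where
\[
a_m=\langle s_{i_{m-1}}\cdots s_{i_1}\mu^*,\alpha_{i_m}^\vee\rangle .
\]
We can apply \eqref{eq:step} successively to $P=F_{i_{m-1}}\cdots F_{i_1}(\psi_{m-1})$ and $i=i_m$.
The roots $\beta_m=s_{i_L}\cdots s_{i_{m+1}}\alpha_{i_m}$ run through $\Delta^+$, and $a_m=\langle\mu,\beta_m^\vee\rangle$.
Hence the lowest weight vector $\psi_L$ satisfies $\sy(F_{w_0}(\psi_L))\doteq p_\mu$.

Take a non-zero invariant tensor $\sum_b\varphi_b\otimes\varphi'_b\in A(\mu)\otimes A(\mu^*)$, where $\{\varphi_b\}$ is a weight basis with $\varphi_1=c_\mu$.
Then $\varphi_1'$ is a non-zero multiple of $\psi_L$, and $\varepsilon(\varphi_b)=0$ for $b\ne1$.
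So $\sum_b\varphi_bF_{w_0}(\varphi_b')$ is an invariant element with symbol $\doteq p_\mu$.
By \eqref{eq:mat}, an invariant element $P$ equals $\varrho_{\sy(P)}$.
\end{proof}

Let $\DD'\subset\DD$ be the subalgebra generated by all $F_w(D)$.

\begin{lemma}\label{lem:cons}
Let $x$ be an element of a left (resp.\ right) $\DD'$-module.
If for every $w\in W$ there is $\mu\in\Lambda^+$ such that $F_w(A(\mu))$ kills $x$, then $x=0$.
\end{lemma}
\begin{proof}
We may take the same $\mu$ for all $w$.
By Proposition \ref{prop:p}, $x$ is killed by all $F_{ww_0}(p_{\mu^*})$ (resp.\ all $F_w(p_\mu)$).
It therefore suffices to show that, for any $\mu\in\Lambda^+$, the $F_w(p_\mu)$ have no common zero over the algebraic closure of $\BK$.

Let $\theta$ be a character of $\BK[\sigma]$.
On the subgroup of those $\gamma\in\Lambda$ with $\theta(\ts_{2\gamma})\in q^\BZ$, write $\theta(\ts_{2\gamma})=q^{h(\gamma)}$.
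As $q$ is not a root of unity, $h$ is well defined and additive.
Extend it to a real linear form, and choose $w$ with $h(w\beta)\leqq0$ for all $\beta\in\Delta^+$.
Then $\theta(F_w(p_\mu))\ne0$.
\end{proof}

\subsection{}
We turn to the proof of Theorem \ref{thm:str}.
By Lemma \ref{lem:tors} applied to $F_w^{-1}(P)$, for each $P\in\DD$ there is $\mu$ such that
\begin{equation}\label{eq:tw}
F_w(A(\mu))P\subset F_w(D),\qquad PF_w(A(\mu))\subset F_w(D)\qquad(w\in W).
\end{equation}

(i) One inclusion is Lemma \ref{lem:tors}.
Conversely, let $P\in\CL[\CT^{-1}]$ satisfy $A(\mu)P\subset D$.
Then $gP\in\DD$ for $g=F_{w_0}(p_{\mu^*})$, by Proposition \ref{prop:p}.
After multiplying $P$ on the right by an element of $\CT$, we may assume that $P\in\CL$ and $gP\in\DD^f$.
Left multiplication by $g$ is an injective endomorphism of the $U$-module $\CL$.
Hence $P\in\DD^f$.

(ii) By \eqref{eq:tw}, Lemma \ref{lem:cons} applies to every element of $\DD/\DD'$.
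So $\DD=\DD'$.

(iii) Let $I_1\subset I_2\subset\cdots$ be left ideals of $\DD$.
As $D$ is noetherian, the chains $I_n\cap F_w(D)$ are constant for $n\geqq n_0$, for all $w$.
If $P\in I_n$ with $n\geqq n_0$, then \eqref{eq:tw} gives $F_w(A(\mu))P\subset I_{n_0}$ for all $w$.
Hence $P\in I_{n_0}$ by Lemma \ref{lem:cons}.
Right ideals are treated in the same way.

(iv) Let $\mathcal I\ne0$ be a two-sided ideal.
It is spanned by weight vectors, and so is stable under $U$ by \eqref{eq:inner}.
Also $V=\mathcal I\cap\DD^f$ is non-zero.
By Proposition \ref{prop:hopf} (ii), \eqref{eq:symf} and Lemma \ref{lem:sing}, $\CA V$ contains a non-zero $g\in\BK[\sigma]$.
Thus $c_\mu g\in\mathcal I$ for some $\mu\in\Lambda^+$.

For $\lambda\in\Lambda^+$ write $gc_\lambda=c_\lambda g_\lambda$, so that $c_{\mu+\lambda}g_\lambda\in\mathcal I$.
The translates $g_\lambda$ have no common zero, since $\Lambda^+$ is dense.
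So finitely many of them generate the unit ideal of $\BK[\sigma]$.
It follows that $c_{\mu'}\in\mathcal I$ for some $\mu'$, and hence $A(\mu')\subset\mathcal I$.
Applying this to every $F_w^{-1}(\mathcal I)$, we see from Lemma \ref{lem:cons} that $1=0$ in $\DD/\mathcal I$.

A non-zero $\DD$-submodule of $A$ is graded and $U$-stable, so it contains some $A(\mu)$.
By Proposition \ref{prop:p} it contains the value of $F_{w_0}(p_{\mu^*})$ on $1$.
This value is a product of scalars $q^{-2(\rho,\beta)}-q_\beta^{2j}$ with $j\geqq1$, and hence is non-zero.
So the submodule is $A$.

(v) By Lemma \ref{lem:cons}, a module killed by all $L_w$ is zero.
For an exact functor this is equivalent to faithfulness.
This completes the proof of Theorem \ref{thm:str}.

\section{Roots of unity}
\subsection{}
From now on $\BK=\BC(q^{1/d})$.
Fix any $z\in\BC^\times$ and put $\zeta=z^d$.
Let $\BA\subset\BK$ be the local ring at $q^{1/d}=z$.
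Reduction modulo its maximal ideal is indicated by a subscript $\zeta$.
Let $U^L$ be Lusztig's $\BA$-form of $U$, with triangular parts $U^{L,\pm}$.
Its modules are always understood to be graded by weights.

Let $U^+_\BA$ be the lattice dual to $U^{L,-}$ under $\tau$, and set $U_\BA^{\geqq0}=\bigoplus_\mu U^+_\BA k_\mu$.
The latter is a Hopf subalgebra.
The algebra $U^+_\BA$ is contained in $U^{L,+}$, and has a PBW basis in the rescaled root vectors $E_\beta=(q_\beta-q_\beta^{-1})e_\beta$ (see \cite{DP}, \cite[Chapter 8]{Ja}).
Let $\CA_\BA$ be the sum over $\lambda$ of the sets of $\xi\in\CA(\lambda)$ with $\xi(U^{L,+})\subset\BA$.
It is a Hopf $\BA$-form of $O_q(B^+)$, stable under the left action of $U^L$ and the right action of $U^{L,+}$.
Put
\[
\CL_\BA=\CA_\BA\,\varrho(U_\BA^{\geqq0}).
\]
By \eqref{eq:heis} this is an $\BA$-form of $\CL$.
The filtration used in Lemma \ref{lem:pbw} shows that $\CL_\zeta$ is a noetherian domain with the same two tensor decompositions.

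\begin{lemma}\label{lem:form}
The algebra $\CL_\BA$ is stable under $U^L$.
It is generated by $\CA_\BA$, the $\sigma_\mu$, and the $\deru_u$ with $u\in U^f\cap U^+_\BA k_{-2\lambda}$ $(\lambda\in\Lambda^+)$.
\end{lemma}
\begin{proof}
By \eqref{eq:sym}, a weight vector $P\in\CL$ lies in $\CL_\BA$ if and only if $\sy(U^{L,+}\act P)\subset U_\BA^{\geqq0}$.
The identity
\[
xy=\sum\tau(x_{(0)},y_{(0)})\,\tau(x_{(2)},Sy_{(2)})\,y_{(1)}x_{(1)}
\qquad(x\in U^{\geqq0},\ y\in U^{\leqq0})
\]
shows that $U_\BA^{\geqq0}*S(U^{L,-})\subset U_\BA^{\geqq0}$.
Stability now follows from \eqref{eq:symf} and the triangular decomposition of $U^L$.

For $x\in U^+_\gamma$ we have
\[
\ad(e_i)(xk_{-2\lambda})=(e_ix-q^{(\alpha_i,\gamma-2\lambda)}xe_i)k_{-2\lambda}.
\]
By \cite[6.15, 6.17]{Ja}, the transpose of this operator under $\tau$ is the action of $e_i$ on the Verma module of highest weight $\lambda$, up to a factor in $\pm q^\BZ$ on each weight space (compare \cite[Proposition 4.2]{T}).
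The lattice $U^{L,-}$ in that module is stable under the divided powers of $e_i$.
Hence $U^+_\BA k_{-2\lambda}$ is stable under $\ad(U^{L,+})$, and the listed operators $\deru_u$ lie in $\CL_\BA$.
The products $\deru_u\sigma_\mu$ span a $U^{L,+}$-stable $\BA$-module whose symbols exhaust $U_\BA^{\geqq0}$.
Formula \eqref{eq:mat}, applied to $\BA$-bases of its finitely generated submodules, gives the second assertion.
\end{proof}

Let $\DD^f_\zeta$ be the $U^L_\zeta$-integrable part of $\CL_\zeta$, and put $\DD_\zeta=\DD^f_\zeta[\CT^{-1}]$.
If $z$ is not a root of unity, these are the algebras of Section 3 over the field $\BC$.

\begin{theorem}\label{thm:spec}
For every $z\in\BC^\times$, the $F_i$ induce an action of $W$ on $\DD^f_\zeta$ and $\DD_\zeta$ by algebra automorphisms.
It commutes with the action of $U^L_\zeta$ and satisfies \eqref{eq:main}.
\end{theorem}
\begin{proof}
Since $\CL_\zeta$ is a noetherian domain, the valuation of $\BK$ extends to a valuation $v$ of $\BL$ for which $\CL_\BA=\{P\in\CL\mid v(P)\geqq0\}$.
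The residue skew field is the skew field of fractions $\BL_\zeta$ of $\CL_\zeta$.
As $v(r_i)=0$, we have
\[
\CL_{i,\BA}:=\{P\in\CL_i\mid v(P)\geqq0\}=\bigcup_mr_i^{-m}\CL_\BA .
\]
This ring is stable under $U^L$.
Indeed, applying the divided powers to $r_ir_i^{-1}=1$ shows by induction on the exponent that they send $r_i^{-1}$ into it.

The map $F_i$ sends the generators of Lemma \ref{lem:form} into $\CL_{i,\BA}$.
For $\sigma_\mu$ and $\deru_u$ this is clear.
For $\varphi\in\CA_\BA$ it follows from \eqref{eq:expl}, because $g_j$ has coefficients in $\BZ[q^{\pm1}]$.
Since $F_i(r_i^{-1})=r_i$ and $F_i^2=1$, $F_i$ is an automorphism of $\CL_{i,\BA}$.
Hence it preserves $v$, and the action of $W$ on $\BL$ induces an action on $\BL_\zeta$.

On the reduction $\CL_{i,\zeta}=\bigcup_mr_i^{-m}\CL_\zeta$, the map $F_i$ commutes with $U^L_\zeta$.
Proposition \ref{prop:pole} holds for this ring, with the same proof.
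That proof used only \eqref{eq:leib}, \eqref{eq:symf}, \eqref{eq:mat}, the tensor decomposition in Lemma \ref{lem:pbw}, and the fact that the right side of \eqref{eq:sl2} is non-zero.
All of these survive the reduction.
Therefore $F_i$ preserves $\DD^f_\zeta$, and hence $\DD_\zeta$.
\end{proof}

\subsection{}
Assume now that $z$ has odd order $\ell\geqq1$, prime to $d$, and prime to $3$ in type $G_2$.

\begin{theorem}\label{thm:fin}
Each of $\DD^f_\zeta$ and $\DD_\zeta$ is a finite module over a finitely generated central subalgebra.
In particular, both are finitely generated noetherian domains.
\end{theorem}

We use the following standard facts (see \cite[Chapter 35]{Lu}, \cite{DL}, \cite{DP}).
\begin{itemize}
\item[(a)]
Through the quantum Frobenius map, rational $G$-modules are the integrable $U^L_\zeta$-modules with weights in $\ell\Lambda$ which are killed by $e_i^{(m)}$ and $f_i^{(m)}$ for $0<m<\ell$.
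Let $\mathfrak u$ be the Frobenius kernel of $U_\zeta^{L,\leqq0}$.
The $\mathfrak u$-invariants of an integrable $U_\zeta^{L,\leqq0}$-module form a rational $B^-$-module.
\item[(b)]
The quantized coordinate algebra $O_\zeta(G)$ is a finite module over its central Hopf subalgebra $O(G)$.
\item[(c)]
The $E_\beta^\ell$ and $k_{\ell\mu}$ generate a central Hopf subalgebra of $U_\zeta^{\geqq0}$, over which $U_\zeta^{\geqq0}$ is finite.
It acts on $\CA_\zeta$ through the counit.
\end{itemize}

\begin{lemma}\label{lem:center}
The center of $\CL_\zeta$ is stable under $U^L_\zeta$, and its integrable part is a rational $G$-algebra.
\end{lemma}
\begin{proof}
For $\ell=1$ the algebra $\CL_\zeta$ is commutative, and there is nothing to prove.
Let $\ell>1$.
Then $\deru_{e_i}$ and $\deru_{f_ik_i}$ lie in $\CL_\BA[\CT^{-1}]$, since they are obtained by applying $e_i$ and $f_i$ to an element $k_{-2\lambda}$ with $\lambda_i=1$, up to invertible factors.
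So \eqref{eq:inner} holds at $\zeta$.

Let $P$ be a central weight vector.
It commutes with $\CT$, so its weight lies in $\ell\Lambda$.
By \eqref{eq:inner} it is killed by $e_i$ and $f_i$.
Hence $e_i^{(\ell)}$ and $f_i^{(\ell)}$ satisfy the ordinary Leibniz rule on the products $PP'$ and $P'P$, for all $P'$.
It follows that $e_i^{(\ell)}\act P$ and $f_i^{(\ell)}\act P$ are central.
Now apply (a).
\end{proof}

Choose $\lambda\in\Lambda^+$ such that all $u_\beta=E_\beta^\ell k_{-2\ell\lambda}$ lie in $U^f$.
The reduction of $\deru_{u_\beta}$ belongs to $\DD^f_\zeta(0)$.
By (c) and the rule $\deru_u\varphi=\sum(u_{(0)}\act\varphi)\deru_{u_{(1)}}$, it commutes with the generators in Lemma \ref{lem:form}.
The elements $\sigma_{\ell\mu}$ and $c_{\ell\mu}$ are also central.
Let $C$ be the algebra generated by the $\sigma_{\ell\mu}$ and by the $G$-modules which the $\deru_{u_\beta}$ generate.
It is a finitely generated central $G$-subalgebra of degree zero.
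The $c_{\ell\mu}$ ($\mu\in\Lambda^+$) generate under $G$ a central copy of the classical algebra $A_1=\bigoplus_{\mu\in\Lambda^+}\Gamma(\CB,\mathcal O(\mu))$.

Let $M(\nu)$ be the quotient of $\CL_\zeta(\nu)$ by the kernel of the symbol map.
By \eqref{eq:symf} it is an integrable $U_\zeta^{L,\leqq0}$-module.
The kernel of $\sy$ is a right ideal, so $M(\nu)$ is also an equivariant $C$-module.
Under the identification $M(\nu)\cong U_\zeta^{\geqq0}$, the elements $\deru_{u_\beta}$ and $\sigma_{\ell\mu}$ act as multiplication by $u_\beta$ and $k_{\ell\mu}$.
Hence $M(\nu)$ is finite over $C$.
Multiplication by $c_{\ell\mu}$ identifies $M(\nu+\ell\mu)$ with the twist of $M(\nu)$ by the character $\ell\mu$.

For an integrable $U_\zeta^{L,\leqq0}$-module $Y$, let $\Ind Y$ be the integrable part of $\Hom_{U_\zeta^{L,\leqq0}}(U^L_\zeta,Y)$.
Equivalently, it is the space of $U_\zeta^{L,\leqq0}$-invariants in $Y\otimes O_\zeta(G)$.

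\begin{lemma}\label{lem:ind}
The map $P\mapsto\Phi_P$, where $\Phi_P(u)=\sy(u\act P)$, is an isomorphism $\DD^f_\zeta(\nu)\cong\Ind M(\nu)$.
\end{lemma}
\begin{proof}
By \eqref{eq:sym}, this map embeds the $U_\zeta^L$-module $\CL_\zeta(\nu)$ in the coinduced module.
Let $\Phi\in\Ind M(\nu)$ be a weight vector.
Its restriction to $U_\zeta^{L,+}$ vanishes in large height.
So by \eqref{eq:sym} it agrees there with $\Phi_P$, for some $P\in\CL_\zeta(\nu)$ of the same weight.
Both maps are $U_\zeta^{L,\leqq0}$-linear, so $\Phi=\Phi_P$.
By injectivity, $P$ is integrable.
\end{proof}

This is the kind of description of global sections used in \cite{BK} and \cite{T2}.

\subsection{}
We prove Theorem \ref{thm:fin}.
For $\nu\in\Lambda$, consider $(M(\nu)\otimes O_\zeta(G))^{\mathfrak u}$.
By (b) it is a submodule of a finite module over the noetherian ring $C\otimes O(G)$.
By (a) it is $B^-$-equivariant.
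It therefore descends to a coherent sheaf $\mathcal E_\nu$ on the quotient of $\Spec C\times G$ by $B^-$.
This quotient is $\Spec C\times\CB$, because $G$ acts on $C$.
Lemma \ref{lem:ind} gives
\[
\DD^f_\zeta(\nu+\ell\mu)\cong\Gamma(\Spec C\times\CB,\ \mathcal E_\nu\otimes\mathcal O(\mu)).
\]
For $P'$ in $C$ or in $A_1$ we have $\Phi_{P'P}(u)=\sum(u_{(0)}\act P')\Phi_P(u_{(1)})$.
So multiplication by $P'$ corresponds to multiplication by the associated section.

The line bundles attached to the fundamental weights are globally generated.
Hence the total space of the sum of their duals over $\Spec C\times\CB$ is proper over $\Spec(C\otimes A_1)$.
It follows that $\bigoplus_{\mu\in\Lambda^+}\DD^f_\zeta(\nu+\ell\mu)$ is finite over $C\otimes A_1$.
Letting $\nu$ run through the finitely many weights with $0\leqq\nu_i<\ell$, we find that
\[
\DD^+=\bigoplus_{\nu\in\Lambda^+}\DD^f_\zeta(\nu)
\]
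is finite over the finitely generated central subalgebra $CA_1$.

Every weight is conjugate to a dominant one.
So Theorem \ref{thm:spec} gives
\[
\DD^f_\zeta=\sum_{w\in W}F_w(\DD^+).
\]
Thus $\DD^f_\zeta$ is finite over the central subalgebra generated by the $F_w(CA_1)$, which is finitely generated.
Finally, $\DD_\zeta$ is obtained by inverting finitely many central elements $\deru_{k_{-2\ell\lambda}}$.
This proves Theorem \ref{thm:fin}.

\begin{remark}
For $z=1$ the algebra $\DD^f_\zeta$ is commutative.
It is a multiplicative counterpart of the ring of functions on $T^*X$, of the kind considered by Dancer and Kirwan \cite{DK}.
In this case Theorems \ref{thm:spec} and \ref{thm:fin} give a Weyl group action on it and its finite generation.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BK}
Backelin, E., Kremnizer, K.: Quantum flag varieties, equivariant quantum $D$-modules, and localization of quantum groups. Adv. Math. \textbf{203} (2006), 408--429.
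\bibitem{BBP}
Bezrukavnikov, R., Braverman, A., Positselskii, L.: Gluing of abelian categories and differential operators on the basic affine space. J. Inst. Math. Jussieu \textbf{1} (2002), 543--557.
\bibitem{BG}
Brown, K., Goodearl, K.: Lectures on algebraic quantum groups. Birkh\"auser, 2002.
\bibitem{DK}
Dancer, A., Kirwan, F.: A multiplicative analogue of complex symplectic implosion. Eur. J. Math. \textbf{1} (2015).
\bibitem{DL}
De Concini, C., Lyubashenko, V.: Quantum function algebra at roots of 1. Adv. Math. \textbf{108} (1994), 205--262.
\bibitem{DP}
De Concini, C., Procesi, C.: Quantum groups. Lecture Notes in Math. \textbf{1565}, Springer, 1993, 31--140.
\bibitem{EV}
Etingof, P., Varchenko, A.: Dynamical Weyl groups and applications. Adv. Math. \textbf{167} (2002), 74--127.
\bibitem{GK}
Ginzburg, V., Kazhdan, D.: Differential operators on $G/U$ and the Gelfand--Graev action. arXiv:1804.05295.
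\bibitem{GR}
Ginzburg, V., Riche, S.: Differential operators on $G/U$ and the affine Grassmannian. arXiv:1306.6754.
\bibitem{IM}
Iohara, K., Malikov, F.: Rings of skew polynomials and Gel'fand--Kirillov conjecture for quantum groups. Comm. Math. Phys. \textbf{164} (1994), 217--237.
\bibitem{Ja}
Jantzen, J. C.: Lectures on quantum groups. Amer. Math. Soc., 1996.
\bibitem{Jo}
Joseph, A.: Quantum groups and their primitive ideals. Springer, 1995.
\bibitem{KS}
Kalmykov, A., Safronov, P.: A categorical approach to dynamical quantum groups. arXiv:2008.09081.
\bibitem{Ku}
Kuroki, G.: Quantum groups and quantization of Weyl group symmetries of Painlev\'e systems. arXiv:0808.2604.
\bibitem{LS}
Levasseur, T., Stafford, J. T.: Differential operators and cohomology groups on the basic affine space. arXiv:math/0402416.
\bibitem{LR}
Lunts, V., Rosenberg, A.: Localization for quantum groups. Selecta Math. \textbf{5} (1999), 123--159.
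\bibitem{Lu}
Lusztig, G.: Introduction to quantum groups. Birkh\"auser, 1993.
\bibitem{SS}
Schrader, G., Shapiro, A.: Quantum groups, quantum tori, and the Grothendieck--Springer resolution. arXiv:1508.07057.
\bibitem{TBB}
Tanisaki, T.: The Beilinson--Bernstein correspondence for quantized enveloping algebras. Math. Z. \textbf{250} (2005), 299--361.
\bibitem{T2}
Tanisaki, T.: Differential operators on quantized flag manifolds at roots of unity II. arXiv:1101.5848.
\bibitem{T}
Tanisaki, T.: The ring of differential operators on a quantized flag manifold. arXiv:2407.15052.
\end{thebibliography}

\end{document}
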